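\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm,url}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\1}{{\bf 1}}
\newcommand{\E}{{\cal E}}
\newcommand{\G}{\Gamma}
\newcommand{\ve}{\varepsilon}
\newcommand{\ext}{{\rm ext}}

\begin{document}

\title{Regular Graphs of Given Girth\\ with Minimum Spectral Gap}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The recent proofs of the Aldous--Fill conjecture show that the slowest regular graphs are chains of near-cliques. We ask how much faster the random walk must be when short cycles are forbidden, and prove a Moore bound for the spectral gap. For $d\ge Cg$, where $C$ is an absolute constant, a connected $d$-regular graph of order $n$ and girth at least $g$ has spectral gap at least $(1-o(1))c\pi^2/n^2$, with an explicit $c=c(d,g)$. This is attained if and only if a Moore graph of degree $d$ and girth $g$ exists. In that case almost all vertices of an extremal graph lie in split copies of Moore graphs. We obtain an asymptotic form of the bound for every degree as the girth grows. We also solve the Aldous--Fill problem for triangle-free graphs: the relaxation time is at most $(1+o(1))\frac{9n^2}{8\pi^2}$ in all degrees, and the constant is best possible.
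\vspace{4mm}

\noindent {\bf AMS Mathematics Subject Classification\,(2020):} 05C50, 05C35, 05C81
\end{abstract}

\section{Introduction}

Graphs in this paper are simple and connected. If $G$ is $d$-regular with adjacency matrix $A$, the second smallest eigenvalue $\mu(G)$ of $dI-A$ is both the {\em algebraic connectivity} and the {\em spectral gap} of $G$. The {\em relaxation time} of the random walk on $G$ is $\tau(G)=d/\mu(G)$.

In their census of small cubic graphs, Bussemaker, \v Cobelji\'c, Cvetkovi\'c, and Seidel \cite{BCCS} noticed that a small spectral gap goes together with large diameter, low connectivity and small girth. The cubic graphs of minimum gap were found by Guiduli \cite{Guiduli} and by Brand, Guiduli, and Imrich \cite{BGI}. Aldous and Fill \cite[p.~217]{AF} conjectured that $\tau(G)\le(1+o(1))\frac{3n^2}{2\pi^2}$ for all regular graphs of order $n$. This was confirmed in degree three in \cite{AGI}, and in degree four by Abdi and Ghorbani \cite{AG}. The whole conjecture has now been proved, together with the sharp constant in each degree.

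\begin{theorem}[Zhu \cite{Zhu}; Abdi and Ghorbani \cite{AG1,AG2}]\label{thm:known}
For fixed $d\ge3$, the minimum spectral gap of $d$-regular graphs of order $n$ is $(d-1+o(1))\pi^2/n^2$ if $d$ is odd, and $(2(d-2)+o(1))\pi^2/n^2$ if $d$ is even.
\end{theorem}

The same papers settle the relation between minimum gap and diameter. Our subject is the girth. The extremal graphs for Theorem~\ref{thm:known} are built from copies of $K_{d+1}$, and the proofs use only that $t$ vertices span at most $\binom t2$ edges. Under a girth condition the right building blocks should be cages, whose orders are mostly unknown. We show that there is nevertheless an explicit bound, which is sharp precisely when the classical Moore bound is.

Let $d,g\ge3$, and put $q=d-1$ and $r=\lfloor g/2\rfloor$. A $d$-regular graph of girth at least $g$ has at least
$$M=\begin{cases}1+d(1+q+\cdots+q^{r-1})& g\text{ odd},\\ 2(1+q+\cdots+q^{r-1})& g\text{ even}\end{cases}$$
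vertices, and is a {\em Moore graph} if it has exactly $M$. The known examples are $K_{d+1}$, $K_{d,d}$, the Petersen and Hoffman--Singleton graphs, and incidence graphs of generalized polygons. The last exist for $g=6,8,12$ whenever $q$ is a prime power; see \cite{Biggs,EJ}. Let $k=1$ if $d$ is odd and $k=2$ if $d$ is even, so that every edge cut has at least $k$ edges. Set
$$c_1=\frac{(d-2)M+2}{d}=\begin{cases}q^r& g\text{ odd},\\ 2q^r/d& g\text{ even},\end{cases}
\qquad c=\frac{k(d-k)}{q}\,c_1 .$$
We write $\mu_{d,g}(n)$ for the minimum spectral gap of $d$-regular graphs of order $n$ and girth at least $g$. It is understood that $dn$ is even.

\begin{definition}\rm
Let $X$ be a $2$-connected $d$-regular graph. Split a vertex of $X$ into two vertices $a$ and $a^+$, which receive $d-k$ and $k$ of its edges, respectively. We call the result a {\em link} of $X$, and a {\em Moore link} if $X$ is a Moore graph. A {\em chain} is formed from copies of a link by identifying $a^+$ in each copy with $a$ in the next.
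\end{definition}

Moore graphs are $2$-connected, as are all cages \cite{FHR}. The link of $K_5$ is the middle block $M_0$ of \cite{AG}. Our main result is as follows.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that the following holds for fixed $g\ge3$ and $d\ge Cg$, as $n\to\infty$.
\begin{itemize}
\item[\rm(i)] If a Moore graph of degree $d$ and girth $g$ exists, then
$$\mu_{d,g}(n)=(1+o(1))\frac{c\pi^2}{n^2}.$$
In graphs attaining this asymptotic value, all but $o(n)$ vertices lie in induced Moore links.
\item[\rm(ii)] Otherwise, $\liminf n^2\mu_{d,g}(n)>c\pi^2$.
\end{itemize}
\end{theorem}

For $g=3$, the number $c$ is the constant of Theorem~\ref{thm:known}. For larger girth we obtain four new infinite families of sharp constants.

\begin{corollary}
Let $q$ be large. If $g=4$, or if $g\in\{6,8,12\}$ and $q$ is a prime power, then
$$\lim_{n\to\infty}\frac{n^2\mu_{q+1,g}(n)}{\pi^2}=\begin{cases}2q^{g/2}/(q+1)& q\text{ even},\\ 4(q-1)q^{g/2-1}/(q+1)& q\text{ odd}.\end{cases}$$
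\end{corollary}

The next theorem covers small degrees as well.

\begin{theorem}\label{thm:girth}
For every $\ve>0$ there is $C_\ve$ such that $\mu_{d,g}(n)\ge(1-\ve)c_1\pi^2/n^2$ whenever $d+g\ge C_\ve$ and $n\ge C_\ve M$.
\end{theorem}

For example, long cubic graphs of large girth $2r+1$ have relaxation time at most about $3\cdot2^{-r}n^2/\pi^2$. For fixed odd $d$, improving Theorem~\ref{thm:girth} by a constant factor would improve the Moore bound for cages by that factor (Remark~\ref{rem:cage}).

Finally, we allow the degree to vary freely, as Aldous and Fill did.

\begin{theorem}\label{thm:triangle}
Every triangle-free regular graph of order $n$ has relaxation time at most $(1+o(1))\frac{9n^2}{8\pi^2}$, uniformly in the degree. For even $n$, this is attained by cubic graphs built from links of $K_{3,3}$.
\end{theorem}

We do not determine the sharp constant for the remaining small parameters, such as those of the Petersen graph.

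\begin{conjecture}\rm
Theorem~\ref{thm:main} holds for all $d,g\ge3$.
\end{conjecture}

The closest earlier result that we know with forbidden cycles is the determination of the cubic bipartite minimizer by Liu and Xue \cite{LX}. That problem has a different answer, since regular bipartite graphs of degree at least two have no bridges. The analogous questions for the diameter were studied in \cite{EPPT}. The girth has also been used to bound $\mu$ from above \cite{Kol}, and to relate $\mu$ to connectivity \cite{HLX}. Comparing an ordered Fiedler vector with a path, and deducing stability from this comparison, are ideas of \cite{AG,AG1,Zhu}. The matrix $W$ used below is standard in the theory of Moore graphs \cite{Biggs}. Our main new step is to apply it to the electrical potential of a long graph, where it detects a single vertex in excess of the Moore bound.

The paper is organized as follows. Section~\ref{sec:chains} reduces the problem to effective resistances and treats chains of Moore links. Theorems~\ref{thm:main}, \ref{thm:girth} and \ref{thm:triangle} are proved in Sections~\ref{sec:structure}, \ref{sec:girth} and \ref{sec:triangle}, respectively.

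\section{Algebraic connectivity of chains of Moore graphs}\label{sec:chains}

From now on, $G$ is a $d$-regular graph of girth at least $g$, with vertex set $V$ and order $n$. For $f:V\to\mathbb R$, let $\E(f)=\sum_{uv\in E(G)}(f(u)-f(v))^2$. Then $\mu(G)$ is the minimum of $\E(f)/\|f-\bar f\|^2$ over nonconstant $f$, where $\bar f$ is the mean of $f$. For the path, $\mu(P_m)=2(1-\cos\frac\pi m)$ \cite{Fiedler}.

We recall some facts on electrical networks; see \cite{LP}. For disjoint nonempty $S_0,Y_0\subset V$, the {\em resistance} $R=R(S_0,Y_0)$ is the reciprocal of the least value of $\E(f)$ with $f=0$ on $S_0$ and $f=1$ on $Y_0$. The {\em potential} $h$ is $R$ times the minimizer. It takes values in $[0,R]$ and is harmonic outside $S_0\cup Y_0$.

Given a partition $V=S\cup Y$, we direct the edges of the cut $C=(S,Y)$ from their {\em tails} in $S$ to their {\em heads} in $Y$. If $S_0\subseteq S$ and $Y_0\subseteq Y$, then
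\begin{equation}\label{eq:flux}
\sum_{(u,u')\in C}(h(u')-h(u))=1.
\end{equation}
When $S=\{h\le t\}$ or $S=\{h<t\}$, all the terms are positive. Hence $h$ changes by at most $1$ along an edge, and
\begin{equation}\label{eq:two}
\sum_{u\sim v}|h(u)-h(v)|\le2\qquad(v\in V).
\end{equation}

The first lemma turns resistance bounds into spectral bounds.

\begin{lemma}\label{lem:transfer}
Let $x$ be a unit Fiedler vector of $G$, with components $x_1\le\cdots\le x_n$. Let $N\ge1$ and $m=\lceil n/N\rceil$, and put $y_i=x_{\min\{1+iN,\,n\}}$ for $0\le i\le m$. Let $\rho_1,\ldots,\rho_m>0$ satisfy $\rho_i\ge R(\{x\le y_{i-1}\},\{x\ge y_i\})$ whenever $y_{i-1}<y_i$. Then
$$\mu(G)\ge\sum_{i=1}^m\frac{(y_i-y_{i-1})^2}{\rho_i},\qquad N\sum_{i=0}^m(y_i-\bar y)^2\ge1 .$$
In particular, if $R(S_0,Y_0)\le\rho$ whenever fewer than $N$ vertices lie outside $S_0\cup Y_0$, then $\mu(G)\ge\mu(P_{m+1})/(N\rho)$.
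\end{lemma}
\begin{proof}
Truncate $x$ to each interval $[y_{i-1},y_i]$. The $i$th truncation has energy at least $(y_i-y_{i-1})^2/\rho_i$, and these energies sum to at most $\E(x)$.

For the second inequality, we have $1\le\sum_j(x_j-\bar y)^2$. Call the indices $j$ with $(i-1)N<j\le iN$ the $i$th {\em window}. There, $|x_j-\bar y|$ is at most $|y_{i-1}-\bar y|$ or $|y_i-\bar y|$, whichever is larger. As $y$ is monotone, these bounds can be chosen with distinct indices for distinct windows. The last assertion follows by viewing $y$ as a vector on $P_{m+1}$.
\end{proof}

Let $A_j(u,v)$ be the number of non-backtracking walks of length $j$ from $u$ to $v$. Below, ``walk'' always means a non-backtracking walk. Since $r+1<g$, walks of length at most $r+1$ are paths. Put $w_0=\cdots=w_{r-1}=1$ and $w_{r+1}=0$. Put $w_r=1$ if $g$ is odd and $w_r=1/d$ if $g$ is even. Define
$$W=\sum_{j=0}^rw_jA_j .$$
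This is a polynomial of degree $r$ in $A$, and its row sums are $M$.

The girth condition gives $0\le W(u,v)\le1$, with $W(u,v)=1$ if $u$ and $v$ are at distance less than $r$. Indeed, two different walks of length at most $r$ from $u$ to $v$ can exist only if $g=2r$, both have length $r$, and their first edges differ. In a Moore graph, all entries of $W$ equal $1$.

The matrix $W-MI$ is $A-dI$ times a polynomial of degree $r-1$ in $A$. Therefore
\begin{equation}\label{eq:mean}
Wh(v)=Mh(v)\quad\text{if $h$ is harmonic within distance $r-1$ of $v$.}
\end{equation}

For a cut $C=(S,Y)$, define a function on $V$ and a number by
$$\nu_C=\sum_{(u,u')\in C}\big(W(u',\cdot)-W(u,\cdot)\big),\qquad
\G(C)=\langle\nu_C,\1_Y\rangle=-\langle\nu_C,\1_S\rangle .$$

\begin{lemma}\label{lem:gamma}
Let $C$ have $k$ edges. If they have a common end, which is always so for $k=1$, then $\G(C)=c$. Otherwise $\G(C)\ge(1+\frac1{2q})c$.
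\end{lemma}
\begin{proof}
For a directed edge $e=(u,u')$ with reverse $\bar e$, let $F_i(e)$ count, by their last vertex, the $q^i$ walks of length $i+1$ starting with $e$. Put $F_{-1}=0$. Since $A_i(u',\cdot)=F_i(e)+F_{i-1}(\bar e)$,
$$W(u',\cdot)-W(u,\cdot)=\sum_{i=1}^r(w_i-w_{i+1})\big(F_i(e)-F_i(\bar e)\big).$$
Also $\sum_i(w_i-w_{i+1})q^i=c_1$. For $e\in C$, the number $\langle F_i(e)-F_i(\bar e),\1_Y\rangle$ equals $q^i$ minus the number of walks of length $i+1$ that start with $e$ or $\bar e$ and cross $C$ again. If $k=1$, there are no such walks.

Let $k=2$. If the two edges have a common end, the girth condition forces the second crossing to be the second step. So there are $q^{i-1}$ such walks, and $\G(C)=2(1-1/q)c_1=c$.

Otherwise, on each side of $C$ at most one path of length at most $r-1$ joins the two edges, and this path has positive length. So there are at most $2q^{i-2}$ such walks, and $\G(C)\ge2(1-2/q^2)c_1$. This suffices because $q\ge3$.
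\end{proof}

To a cut with $k$ edges we attach an upper and a lower level,
$$h^+(C)=\frac{\langle\nu_C\1_Y,h\rangle}{\G(C)},\qquad h^-(C)=-\frac{\langle\nu_C\1_S,h\rangle}{\G(C)} .$$
In each, the weights sum to $1$ and are supported within distance $r$ of the ends of the edges of $C$. If \eqref{eq:flux} holds for $C$ and \eqref{eq:mean} holds at these ends, then
\begin{equation}\label{eq:jump}
h^+(C)-h^-(C)=\frac M{\G(C)} .
\end{equation}

\begin{lemma}\label{lem:link}
Let $C=(S,Y)$ and $C'=(S\cup Q,Y\setminus Q)$ be cuts with $k$ edges, having common heads $a\in Q$ and $a^+$, respectively. If $Q\cup\{a^+\}$ induces a Moore link with split vertices $a,a^+$, then $h^+(C)=h^-(C')$.
\end{lemma}
\begin{proof}
The distance from $a$ to $a^+$ is at least $g$. For $k=2$, a path joining the two tails of $C$ and avoiding $a$ has length at least $g-2$. It follows that $\nu_C\1_Y$ and $\nu_{C'}\1_{S\cup Q}$ are supported on $Q$ and depend only on the link. We may therefore compute them in the two-way infinite chain of copies of the link.

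This chain covers the Moore graph, in which all entries of $W$ equal $1$. Hence $\nu_C$ sums to zero on every fibre of the covering. On $S$, the function $\nu_C$ is the translate of $\nu_{C'}\1_{S\cup Q}$ to the preceding copy of $Q$. Thus $\nu_C\1_Y=-\nu_{C'}\1_{S\cup Q}$, and $\G(C)=\G(C')=c$.
\end{proof}

We can now bound the spectral gap of chains.

\begin{theorem}\label{thm:upper}
Let $X$ be a $2$-connected $d$-regular graph of girth at least $g$. Suppose a link of $X$ has resistance $\rho$ between $a$ and $a^+$. Then
$$\mu_{d,g}(n)\le(1+o(1))\frac{|X|}{\rho}\cdot\frac{\pi^2}{n^2}.$$
If $X$ is a Moore graph, then $|X|/\rho=c$.
\end{theorem}
\begin{proof}
Take a chain of $j$ links. Its first vertex lacks $k$ edges and its last lacks $d-k$. If $k=1$, attach a pendant vertex to the first vertex. At each end, one vertex now lacks an even number $2t$ of edges.

Connected $d$-regular graphs of girth at least $g$ exist for all large admissible orders, as random regular graphs show \cite{Wormald}. In such a graph, delete $t$ edges at mutual distance at least $g$, and join their ends to the deficient vertex. Doing this at both ends, with graphs of suitable bounded orders, gives a graph of girth at least $g$ and any large admissible order $n=j|X|+O(1)$.

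Let $h$ be the potential between the two ends of the chain, and put $f=\cos(\pi h/(j\rho))$. On each link, $h$ has energy $\rho$ and range $\rho$. So $\E(f)=(1+o(1))\pi^2/(2j\rho)$ and $\|f-\bar f\|^2=(1+o(1))n/2$. This gives the bound.

Now let $X$ be a Moore graph, and let $C,C'$ be as in Lemma~\ref{lem:link} for a link in the middle of the chain. By periodicity, that lemma and \eqref{eq:jump},
$$\rho=h^+(C')-h^+(C)=h^+(C')-h^-(C')=M/c.\qedhere$$
\end{proof}

\begin{remark}\label{rem:cage}\rm
Let $d$ be odd and let $X$ be a cage. By Foster's theorem \cite{LP}, some edge of $X$ has resistance $\rho_e\ge2(|X|-1)/(d|X|)$. Detaching one end of this edge gives a link with $\rho=1/(1-\rho_e)$. Hence
$$\limsup_{n\to\infty}\frac{n^2\mu_{d,g}(n)}{\pi^2}\le\frac{(d-2)|X|+2}{d}.$$
This is $c_1$ with the order of a cage in place of $M$.
\end{remark}

\section{Structure of minimal graphs of large degree}\label{sec:structure}

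In this section $d\ge Cg$. We put $\delta=r/q$ and $\eta=\sqrt\delta$, and take $C$ so large that they are as small as we need. The constants in $O(\cdot)$ are absolute, while $K$ denotes various constants depending on $d$ and $g$. The main result of the section is the following resistance inequality.

\begin{theorem}\label{thm:res}
There is $\beta=\beta(d,g)\in(0,1)$ with the following property. If $\ell$ vertices lie outside $S_0\cup Y_0$, and $\ell'$ of them lie in no induced Moore link, then
$$c\,R(S_0,Y_0)\le\ell-\beta\ell'+K.$$
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Theorem~\ref{thm:res}]
Apply Lemma~\ref{lem:transfer} with $N=\lfloor\sqrt n\rfloor$. Let $N-b_i$ be the number of vertices in the $i$th window that lie in induced Moore links. We may take $\rho_i=(N-\beta b_i+K)/c$. With $z_i=y_i-y_{i-1}$, we get
$$\mu(G)\ge(1-o(1))\frac c{N^2}\cdot\frac{\sum_i(1+\beta b_i/N)z_i^2}{\sum_i(y_i-\bar y)^2}.$$
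Since $\sum z_i^2\ge\mu(P_{m+1})\sum(y_i-\bar y)^2$, this is at least $(1-o(1))c\pi^2/n^2$. If there is no Moore graph, then every $b_i$ equals $N$ and we gain a factor $1+\beta$. This proves (ii). Together with Theorem~\ref{thm:upper}, it also proves the formula in (i).

Suppose that $\mu(G)=(1+o(1))c\pi^2/n^2$. Then $\sum b_iz_i^2=o(N\sum z_i^2)$, and the Rayleigh quotient of $y-\bar y$ on the path is $(1+o(1))\mu(P_{m+1})$. The next eigenvalue of the path is $(4-o(1))\mu(P_{m+1})$. Expanding in eigenvectors shows that $z/\|z\|$ is within $o(1)$ of the unit vector proportional to $(\sin\frac{\pi i}{m+1})_i$. Hence $\sum b_i\sin^2\frac{\pi i}{m+1}=o(n)$, which implies $\sum b_i=o(n)$.
\end{proof}

In the rest of the section we prove Theorem~\ref{thm:res}. Fix $S_0$ and $Y_0$, with resistance $R$ and potential $h$.

\subsection{Segments}

\begin{lemma}\label{lem:conc}
For every vertex $v$, we have $\sum_xW(v,x)|h(x)-h(v)|\le2\delta M$. Consequently, at least $(1-2\eta)M$ vertices $x$ satisfy $|h(x)-h(v)|<\eta$.
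\end{lemma}
\begin{proof}
By \eqref{eq:two}, in a uniformly random walk of length $j\le r$ from $v$, each step changes $h$ by at most $2/q$ in mean absolute value. This gives the first assertion. The second follows from Markov's inequality and $W\le1$.
\end{proof}

Put $\theta=1/(k+\frac12)$, so that $\theta\ge\frac25$ and $k\theta\le\frac45$. Call the interval between two consecutive values of $h$ {\em wide} if its length exceeds $\theta$. By \eqref{eq:flux}, the cut at a wide interval has at most $k$ edges, and hence exactly $k$. These cuts divide $V$ into sets which we call {\em segments}. The {\em width} of a segment $Q$ is $\omega(Q)=\max_Qh-\min_Qh$.

A segment is {\em inner} if $r+1\le h\le R-r-1$ on it, and {\em outer} otherwise. The inner segments are consecutive, and there are at most $K$ outer ones. For an inner segment $Q$, let $C$ and $C'$ be the cuts just below and just above it. Then \eqref{eq:mean} holds on $Q$, and \eqref{eq:jump} holds for $C$ and $C'$. Define
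$$s(Q)=|Q|-M,\qquad D(Q)=h^-(C')-h^+(C).$$
Crossing a cut raises the level by at most $M/c$. So our aim is to compare $cD(Q)$ with the excess $s(Q)$.

\begin{lemma}\label{lem:width}
Let $Q$ be an inner segment and $s=s(Q)$. Then $|Q|\ge(1-2\eta)M$. If $s\le M/2$, then $\omega(Q)\le2\eta$. If $s>M/2$, then $c\,\omega(Q)\le0.9s$.

An outer segment $Q$ satisfies $c\,\omega(Q)\le0.9|Q\setminus(S_0\cup Y_0)|+K$.
\end{lemma}
\begin{proof}
Let $v_1$ be a lowest vertex of $Q$. For as long as possible, let $v_{i+1}$ be a lowest vertex of $Q$ with $h(v_{i+1})>h(v_i)+2\eta$. If $j$ vertices are chosen, then
$$\omega(Q)\le(j-1)(\theta+2\eta)+2\eta .$$
The sets $\{x:|h(x)-h(v_i)|<\eta\}$ are disjoint subsets of $Q$. So $|Q|\ge j(1-2\eta)M$ by Lemma~\ref{lem:conc}.

If $s\le M/2$, this forces $j=1$. If $s>M/2$, then $|Q|<3s$, and $c\le kM$ gives
$$c\,\omega(Q)\le k\theta s+O(\eta)|Q|\le0.9s.$$
For an outer segment, argue in the same way after discarding the at most two chosen sets that meet $S_0\cup Y_0$.
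\end{proof}

The next lemma is the key to the exact constant. It allows us to ignore the part of $\nu_C$ that reaches beyond $Q$.

\begin{lemma}\label{lem:sub}
Let $Q$ be an inner segment. Then $D(Q)\le\omega(Q)$. Moreover, for $\min_Qh\le t\le\max_Qh$,
$$cD(Q)\le k\sum_{y\in Q}|h(y)-t| .$$
\end{lemma}
\begin{proof}
Write $C=(S,Y)$ and $f=(h-t)_+$. Then $(A-dI)f\ge0$ outside $Y_0$, and in particular within distance $r$ of $S$. Since $W$ is nonnegative and commutes with $A$,
$$\langle\nu_C,f\rangle=\sum_{x\in S}\big((A-dI)Wf\big)(x)=\sum_{x\in S}\big(W(A-dI)f\big)(x)\ge0 .$$
Now $(h-t)\1_Y=f-(t-h)_+\1_Q$ and $\nu_C\le k$. Hence
$$\G(C)(h^+(C)-t)\ge-k\sum_{y\in Q}(t-h(y))_+ .$$
By symmetry,
$$\G(C')(t-h^-(C'))\ge-k\sum_{y\in Q}(h(y)-t)_+ .$$
Taking $t=\min_Qh$ in the first inequality and $t=\max_Qh$ in the second gives $D(Q)\le\omega(Q)$. Taking the same $t$ in both, and using $\G\ge c$, gives the other assertion.
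\end{proof}

\subsection{Small segments}

Let $Q$ be an inner segment with $s=s(Q)\le M/2$. For $x,y\in Q$, put
$$B(y,x)=1-W(y,x),\qquad \ext(y)=\sum_{x'\notin Q}W(y,x').$$
The matrix $B$ is symmetric and nonnegative, and its row sums are $s+\ext(y)$.

\begin{lemma}\label{lem:small}
We have $s\ge0$ and $cD(Q)\le O(\delta)$.
\end{lemma}
\begin{proof}
If $y\in Q$ and $x\notin Q$, then $|h(x)-h(y)|>\theta$. So $\ext(y)\le5\delta M$ by Lemma~\ref{lem:conc}.

There are $q^{j-1}$ walks of length $j\le r$ having a given directed edge as a given step. By \eqref{eq:two}, the potentials at their two ends differ on average by at most $1+2\delta$. Every walk leaving $Q$ uses one of the $2k$ edges of $C\cup C'$. Therefore
\begin{equation}\label{eq:out}
\sum_{y\in Q,\,x\notin Q}W(y,x)|h(x)-h(y)|=O\Big(\sum_{j=1}^rjw_jq^{j-1}\Big)=O(\delta M).
\end{equation}
In particular, the mean of $\ext$ on $Q$ is $O(\delta)$. As $s+\ext\ge0$ and $s$ is an integer, $s\ge0$.

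Let $H$ be the mean of $h$ on $Q$. By \eqref{eq:mean}, for $y\in Q$,
$$M(h(y)-H)=-\sum_{x\in Q}B(y,x)(h(x)-H)+\sum_{x\notin Q}W(y,x)(h(x)-H).$$
In the last sum, $|h(x)-H|\le2|h(x)-h(y)|$ because $\omega(Q)\le2\eta$. Put $T=\sum_{y\in Q}|h(y)-H|$. Taking absolute values, summing over $y$ and using \eqref{eq:out}, we obtain
$$MT\le(s+5\delta M)T+O(\delta M).$$
Thus $T=O(\delta)$, and Lemma~\ref{lem:sub} with $t=H$ completes the proof.
\end{proof}

So a single extra vertex outweighs $cD(Q)$. It remains to consider segments with exactly $M$ vertices.

\begin{lemma}\label{lem:rigid}
Let $s(Q)=0$, and suppose the edges of $C$ have a common head $a$.
\begin{itemize}
\item[\rm(i)] The $k$ edges of $C'$ have distinct tails.
\item[\rm(ii)] If they have a common head $a^+$, then $Q\cup\{a^+\}$ induces a Moore link and $D(Q)=0$.
\end{itemize}
The same holds with $C,C'$ interchanged and heads and tails interchanged.
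\end{lemma}
\begin{proof}
Put $n_0=\sum_{i=1}^rw_iq^{i-1}$. Walks from $a$ of length at most $r$ that start with an edge of $C$ stay below $C$. So $\ext(a)\ge kn_0$.

For $e\in C'$, put $z_e(y)=w_i$ if $y$ is the end of a walk of length $i\le r$ starting with $\bar e$, and put $z_e(y)=0$ otherwise. These walks have distinct ends, so $\sum_{y\in V}z_e(y)=n_0$. We claim that
\begin{equation}\label{eq:Bz}
B(a,y)\le\sum_{e\in C'}z_e(y)\qquad(y\in Q).
\end{equation}
If $y$ is at distance less than $r$ from $a$, the left side is zero. If the right side is at least $1$, there is nothing to prove. In the remaining case, no walk of length at most $r$ from $y$ crosses $C$. Such a walk can cross $C'$ only at its $r$th step, for otherwise some $z_e(y)$ would be $1$. Hence $\ext(y)\le\sum_ez_e(y)$. Since the row sums of $B$ give $B(a,y)\le\ext(y)$, the claim follows.

Summing \eqref{eq:Bz} gives
$$kn_0\le\ext(a)=\sum_{y\in Q}B(a,y)\le kn_0.$$
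So equality holds in \eqref{eq:Bz} for every $y\in Q$. If $b$ is the tail of $e$, then $z_e(b)=1$. As $B(a,b)\le1$, this proves (i).

Next suppose that a path in $Q$ from $b$ to $a$ has length at most $g-2$. It contains a vertex $y$ at most $\lceil g/2\rceil-2$ steps from $b$ and at most $r$ steps from $a$. Then $z_e(y)=1$, so $W(a,y)=0$, which is a contradiction. Therefore, in (ii), every path from $a$ to $a^+$ has length at least $g$.

Identifying $a$ with $a^+$ in $G[Q\cup\{a^+\}]$ now gives a $d$-regular graph of order $M$ and girth at least $g$. This is a Moore graph, and $D(Q)=0$ by Lemma~\ref{lem:link}. For the last assertion, replace $h$ by $R-h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:res}]
Let $Q_1,\ldots,Q_p$ be the inner segments, with $Q_i$ between the cuts $C_i$ and $C_{i+1}$. By \eqref{eq:jump}, if $p\ge1$, then
$$h^+(C_{p+1})-h^+(C_1)=\sum_{i=1}^p\Big(D(Q_i)+\frac M{\G(C_{i+1})}\Big).$$
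The left side differs from $\max_{Q_p}h-\min_{Q_1}h$ by at most $K$. The rest of $[0,R]$ is made up of the ranges of the outer segments and at most $K$ intervals of length at most $1$. Let $\ell_0$ count the vertices of outer segments outside $S_0\cup Y_0$. By Lemma~\ref{lem:width},
\begin{equation}\label{eq:total}
cR\le\ell-0.1\ell_0-\sum_i\big(s(Q_i)-cD(Q_i)\big)-\sum_i\Big(M-\frac{cM}{\G(C_i)}\Big)+K.
\end{equation}
By the preceding lemmas, the terms of the two sums behave as follows.
\begin{itemize}
\item A segment with $s>M/2$ contributes at least $s/10$, which exceeds both $|Q|/30$ and $1/2$.
\item A segment with $1\le s\le M/2$ contributes at least $1-O(\delta)>1/2$.
\item A segment with $s=0$ contributes at least $-O(\delta)$. It contributes $0$ if its two cuts both have a common head or both have a common tail. It then lies in a Moore link.
\item A cut whose edges have a common end contributes $0$. Any other cut contributes at least $M/(2q+1)>1/2$.
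\end{itemize}
Let $n_1$ be the number of inner segments with $s\ge1$, and $n_2$ the number of cuts $C_i$ without a common end. Let $n_3$ be the number of segments with $s=0$ whose cuts have neither two common heads nor two common tails. If $k=1$, then $n_3=0$.

Let $k=2$. At most $2n_2$ of the segments counted by $n_3$ border a cut without a common end. By Lemma~\ref{lem:rigid}\,(i), each of the others has a common tail below it and a common head above it. Between two such segments there is either a cut without a common end, or a segment with a common head below and a common tail above. The latter has $s\ge1$, again by Lemma~\ref{lem:rigid}\,(i). Hence
$$n_3\le n_1+3n_2+1.$$

Let $\Sigma$ be the total contribution of the cuts and of the segments with $s\ge1$. Then $\Sigma\ge(n_1+n_2)/2$. So the segments with $s=0$ together contribute at least $-\Sigma/2-1$, and \eqref{eq:total} gives
$$cR\le\ell-0.1\ell_0-\Sigma/2+K.$$
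Finally,
$$\ell'\le\ell_0+30\Sigma+\tfrac32M(n_1+n_3)\le\ell_0+K(\Sigma+1),$$
and the theorem follows.
\end{proof}

\section{Graphs of large girth}\label{sec:girth}

We now drop the assumption $d\ge Cg$. The first lemma bounds the energy of functions supported on fewer than $M$ vertices.

\begin{lemma}\label{lem:nash}
If $\phi$ is supported on at most $(1-\ve)M$ vertices, then $\|\phi\|^2\le r^2\E(\phi)/(\ve d)$.
\end{lemma}
\begin{proof}
As $0\le W\le1$, we have $\langle\phi,W\phi\rangle\le\|\phi\|_1^2\le(1-\ve)M\|\phi\|^2$. Applying the Cauchy--Schwarz inequality along each walk, we get
\begin{align*}
\ve M\|\phi\|^2&\le\frac12\sum_{x,y}W(x,y)(\phi(x)-\phi(y))^2\\
&\le\sum_{j=1}^rw_jj^2q^{j-1}\E(\phi)\le\frac{r^2M}d\E(\phi).\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{lem:window}
Fix $\ve>0$ and let $d+g\to\infty$. If at most $(1-\ve)M$ vertices lie outside $S_0\cup Y_0$, then $R(S_0,Y_0)\le(1+o(1))\frac d{d-2}$.
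\end{lemma}
\begin{proof}
Let $f=h/R$ and $\lambda=\frac{d-2}d=\frac{q-1}{q+1}$. We must show that $\E(f)\ge(1-o(1))\lambda$, so assume $\E(f)<\lambda$. By Lemma~\ref{lem:nash}, the function $\phi=\min\{f,1-f\}$ satisfies $\|\phi\|^2\le r^2/(\ve d)$.

If $r$ is bounded, then every value of $f$ is within $o(1)$ of $0$ or of $1$. Some edge joins vertices of the two kinds, so $\E(f)\ge1-o(1)$. We may therefore assume that $r\to\infty$.

Let $p(v)$ be the mean of $f$ over the vertices at distance $r-1$ from $v$. Applying the Cauchy--Schwarz inequality to the levels of the tree around $v$ gives
$$|p(v)-f(v)|^2\le\E(f)\sum_{i\ge1}\frac1{dq^{i-1}}<\frac q{d^2}<\frac14 .$$
So $p<\frac12$ on $S_0$ and $p>\frac12$ on $Y_0$. Choose an edge $e=(u,u')$ with $p(u)\le\frac12\le p(u')$.

Let $U$ and $U'$ be the sets of ends of the walks of length $r$ starting with $\bar e$ and $e$, respectively. Let $\alpha$ and $\alpha'$ be the means of $f$ on them. Replacing $r$ by $r-1$ changes these means by at most $q^{-(r-1)/2}$. Hence
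$$p(u)=\frac{q\alpha+\alpha'}d+o(1),\qquad p(u')=\frac{q\alpha'+\alpha}d+o(1).$$
It follows that both $\alpha$ and $\gamma:=1-\alpha'$ are at most $\frac12+o(1)$.

The walks just considered form a tree $T$ with $2r$ levels. On $T$, write $f=f_0+f_1$, where $f_0$ is the mean of $f$ on each level. The energies of $f_0$ and $f_1$ on $T$ add up to that of $f$. The energy of $f_0$ is at least
$$\frac{(\alpha'-\alpha)^2}{1+2\sum_{i\ge1}q^{-i}}=\lambda(1-\alpha-\gamma)^2 .$$

The function $f_1$ vanishes at $u$. Let $\E_i$ be its energy on the $q^i$ edges at depth $i$ on the side of $u$. By Minkowski's inequality, the standard deviation $\sigma$ of $f$ on $U$ is at most $\sum_iq^{-i/2}\E_i^{1/2}$. So $\sum_i\E_i\ge(q-1)\sigma^2\ge3\lambda\sigma^2$. Moreover, since $f(1-f)\le\phi$,
$$\sigma^2\ge\alpha(1-\alpha)-q^{-(r-1)/2}\|\phi\|=\alpha(1-\alpha)-o(1).$$
The same argument applies on the side of $u'$. Altogether,
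\begin{align*}
\E(f)/\lambda&\ge(1-\alpha-\gamma)^2+3\alpha(1-\alpha)+3\gamma(1-\gamma)-o(1)\\
&\ge1+\alpha(1-2\alpha)+\gamma(1-2\gamma)-o(1)\ge1-o(1).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:girth}]
Use Lemma~\ref{lem:transfer} with $N=\lfloor(1-\ve)M\rfloor$ and the bound of Lemma~\ref{lem:window}. When $d+g$ and $n/M$ are large, we obtain
$$\mu(G)\ge(1-O(\ve))\frac{d-2}{d}\cdot\frac{M\pi^2}{n^2}.$$
Since $c_1=((d-2)M+2)/d$ and $M\to\infty$, the result follows on rescaling $\ve$.
\end{proof}

\section{Triangle-free graphs}\label{sec:triangle}

Here $g=4$ and $M=2d$. The next lemma combines the cut counts of \cite{AG1,Zhu} with Mantel's theorem.

\begin{lemma}\label{lem:odd}
Let $d\ge3$ be odd. If $\ell$ vertices lie outside $S_0\cup Y_0$, then $R(S_0,Y_0)\le\frac{9\ell}{8d}+O_d(1)$.
\end{lemma}
\begin{proof}
Order the vertices $v_1,\ldots,v_n$ by increasing potential, with $S_0$ first and $Y_0$ last. Let $x_i=h(v_{i+1})-h(v_i)$, and let $p_i$ be the size of the cut after $v_i$. We only consider cuts separating $S_0$ from $Y_0$. We have $p_i\equiv i\pmod2$, and $\kappa_i=(p_i+p_{i+1}-d)/2$ edges cross both the $i$th and the $(i+1)$st cut. By \eqref{eq:flux},
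\begin{equation}\label{eq:pair}
p_ix_i+\kappa_ix_{i+1}\le1,\qquad \kappa_ix_i+p_{i+1}x_{i+1}\le1 .
\end{equation}
Group the indices in pairs $(i,i+1)$ with $i$ odd, and call $x_i+x_{i+1}$ the {\em cost} of the pair. It is at most $1/p_i+1/p_{i+1}$, and also at most $1/\kappa_i$. It suffices to show that every pair $(i,i+1)$ starts a run of at most $d$ pairs of average cost at most $9/(4d)$. The last few pairs, for which such a run may not fit, cost $O_d(1)$ in total.

{\em Let $d=3$.} If $p_i\ge3$, then $\kappa_i\ge1$ and \eqref{eq:pair} gives cost at most $3/5<3/4$.

Suppose $p_i=1$, and put $Z=\{v_j:j\ge i+6\}$. By \eqref{eq:flux}, the truncation of $h$ to $[h(v_i),h(v_{i+6})]$ has energy at most the length of this interval. So three pairs cost at most $R(\{v_1,\ldots,v_i\},Z)$. We show that this resistance is at most $9/4$.

Let $a$ be the head of the bridge; we may assume $a\notin Z$. Let $f$ be the voltage when a unit current enters at $a$ and $Z$ is grounded. We need $f(a)\le5/4$. The values of $f$ at the outer ends of the edges entering $Z$ sum to $1$. So we are done if $a$ has a neighbor in $Z$. Otherwise, $v_{i+1},\ldots,v_{i+5}$ consist of $a$, two nonadjacent neighbors $a_1,a_2$ of $a$, and two further vertices $u,v$. Also
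$$2f(a)=1+f(a_1)+f(a_2).$$
If $u\sim v$, then each of $a_1,a_2$ has a neighbor in $Z$, so $f(a)\le1$. If $u\not\sim v$, then each of $u,v$ has a neighbor in $Z$, so $f(u)+f(v)\le1$. A unit current leaves $\{a_1,a_2\}$ along the four edges not containing $a$. Hence
$$2(f(a_1)+f(a_2))\le1+2(f(u)+f(v))\le3,$$
and $f(a)\le5/4$.

{\em Let $d\ge5$.} By Mantel's theorem,
$$p_j+p_{j+t}\ge\psi(t):=dt-2\lfloor t^2/4\rfloor .$$
The function $\psi$ increases on $[1,d]$ and satisfies $\psi(2d-t)=\psi(t)$. Its first four values are $d$, $2d-2$, $3d-4$ and $4d-8$. There are three cases.

If $p_i\ge d$ and $p_{i+1}\ge d-1$, the pair costs at most $\frac1d+\frac1{d-1}\le\frac9{4d}$.

If $p_i=1$, the pair costs at most $1+\frac1{d-1}$. Each of the next $d-2$ pairs has $\kappa\ge2d-4$, and the one after them has $\kappa\ge d-2$. These $d$ pairs cost at most
$$1+\frac1{d-1}+\frac12+\frac1{d-2}<\frac94 .$$

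Otherwise $p_i\ge3$, and $p_i\le d-2$ or $p_{i+1}\le d-3$. The pair costs at most $\frac13+\frac12$. The next pair has $\kappa\ge2$, and each of the following $d-3$ pairs has $\kappa\ge2d-4$. These $d-1$ pairs cost at most
$$\frac43+\frac{d-3}{2d-4}\le\frac{9(d-1)}{4d}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:triangle}]
Since $c=8/3$ for $d=3$ and $g=4$, sharpness follows from Theorem~\ref{thm:upper} and the bound proved below.

Cycles have $\tau=(1+o(1))n^2/(2\pi^2)$. For fixed even $d\ge4$, Theorem~\ref{thm:known} gives $\tau\le(1+o(1))n^2/\pi^2$. For fixed odd $d$, the desired bound follows from Lemmas~\ref{lem:odd} and \ref{lem:transfer} with $N=\lfloor\sqrt n\rfloor$. It now suffices to prove $\tau\le0.11n^2$ for all sufficiently large $d$, because $0.11<9/(8\pi^2)$.

Fix a small $\ve>0$, and put $N=\lfloor(1-\ve)2d\rfloor$ and $m=\lceil n/N\rceil$. Then $m\ge2$, $n>(m-1)N$ and $d=(1+O(\ve))N/2$. For large $d$, Lemma~\ref{lem:window} allows $\rho=1+\ve$ in Lemma~\ref{lem:transfer}. Therefore
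$$\frac{\tau}{n^2}\le\frac{1+O(\ve)}{2(m-1)^2\mu(P_{m+1})}.$$
The denominator increases with $m$ and exceeds $9.9$ at $m=6$. This settles the case $m\ge6$.

Let $m\le5$, and let $x_1\le\cdots\le x_n$ be a unit Fiedler vector. Lemma~\ref{lem:nash}, applied to $(x_{N+1}-x)_+$ and $(x-x_{n-N})_+$, shows that $x_{N+1}-x_1$ and $x_n-x_{n-N}$ are at most $\ve\sqrt{\mu(G)}$ for large $d$. The indices from $N+1$ to $n-N$ are spanned by at most $m-2$ windows. So, as in Lemma~\ref{lem:transfer},
$$x_{n-N}-x_{N+1}\le\sqrt{(m-2)(1+\ve)\mu(G)}.$$
Hence
$$1\le\frac n4(x_n-x_1)^2\le\frac n4\,(m-2+O(\ve))\,\mu(G).$$
It follows that
$$\frac\tau{n^2}\le\frac{m-2}{8(m-1)}+O(\ve)\le\frac3{32}+O(\ve)<0.11.\qedhere$$
\end{proof}

\begin{thebibliography}{99}
\bibitem{AG} M. Abdi and E. Ghorbani, Quartic graphs with minimum spectral gap, {\em J. Graph Theory} {\bf102} (2023), 205--233.
\bibitem{AG1} M. Abdi and E. Ghorbani, Graphs with minimum algebraic connectivity I: Proofs of Aldous--Fill and Guiduli--Mohar conjectures, arXiv:2609.26699.
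\bibitem{AG2} M. Abdi and E. Ghorbani, Graphs with minimum algebraic connectivity II: Regular graphs of even degree, arXiv:2609.26700.
\bibitem{AGI} M. Abdi, E. Ghorbani, and W. Imrich, Regular graphs with minimum spectral gap, {\em European J. Combin.} {\bf95} (2021), 103328.
\bibitem{AF} D. Aldous and J. Fill, {\em Reversible Markov Chains and Random Walks on Graphs}, University of California, Berkeley, 2002.
\bibitem{Biggs} N. Biggs, {\em Algebraic Graph Theory}, 2nd ed., Cambridge University Press, 1993.
\bibitem{BGI} C. Brand, B. Guiduli, and W. Imrich, The characterization of cubic graphs with minimal eigenvalue gap, {\em Croatica Chemica Acta} {\bf80} (2007), 193--201.
\bibitem{BCCS} F.C. Bussemaker, S. \v Cobelji\'c, D.M. Cvetkovi\'c, and J.J. Seidel, Cubic graphs on $\le14$ vertices, {\em J. Combin. Theory Ser. B} {\bf23} (1977), 234--235.
\bibitem{EPPT} P. Erd\H os, J. Pach, R. Pollack, and Z. Tuza, Radius, diameter, and minimum degree, {\em J. Combin. Theory Ser. B} {\bf47} (1989), 73--79.
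\bibitem{EJ} G. Exoo and R. Jajcay, Dynamic cage survey, {\em Electron. J. Combin.}, Dynamic Survey DS16.
\bibitem{Fiedler} M. Fiedler, Algebraic connectivity of graphs, {\em Czechoslovak Math. J.} {\bf23} (1973), 298--305.
\bibitem{FHR} H.L. Fu, K.C. Huang, and C.A. Rodger, Connectivity of cages, {\em J. Graph Theory} {\bf24} (1997), 187--191.
\bibitem{Guiduli} B. Guiduli, The structure of trivalent graphs with minimal eigenvalue gap, {\em J. Algebraic Combin.} {\bf6} (1997), 321--329.
\bibitem{HLX} Z.-M. Hong, H.-J. Lai, and Z.-J. Xia, Connectivity and eigenvalues of graphs with given girth or clique number, {\em Linear Algebra Appl.} {\bf607} (2020), 319--340.
\bibitem{Kol} T. Kolokolnikov, Maximizing algebraic connectivity for certain families of graphs, {\em Linear Algebra Appl.} {\bf471} (2015), 122--140.
\bibitem{LX} R. Liu and J. Xue, Cubic bipartite graphs with minimum spectral gap, arXiv:2209.13758.
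\bibitem{LP} R. Lyons and Y. Peres, {\em Probability on Trees and Networks}, Cambridge University Press, 2016.
\bibitem{Wormald} N.C. Wormald, Models of random regular graphs, in {\em Surveys in Combinatorics 1999}, Cambridge University Press, 1999, 239--298.
\bibitem{Zhu} H. Zhu, The maximum relaxation time of a random walk on regular graphs, arXiv:2609.06818.
\end{thebibliography}
\end{document}
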